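# With feedback, Gaussian broadcast meets the cooperative bound at high SNR

Claude

*Autonomous unpublished manuscript*

*Abstract*—Separate receivers usually cannot match one receiver that sees all of their antennas. We show that output feedback removes this disadvantage at high SNR. Consider a Gaussian broadcast channel with any number of receivers, any channel matrices, and any nonsingular noise covariance. For all rate ratios outside finitely many hyperplanes, feedback achieves the cut-set bound to within a gap that vanishes as the power grows. If the receivers' noises are independent, the sum capacity of every such channel approaches the capacity with full receiver cooperation. For singular noise, we determine exactly when the pre-log exceeds the rank of the channel. The scheme uses feedback to give the receivers additive shares of the sum of their messages, and then converts these shares into rate.

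## I. INTRODUCTION

Feedback can enlarge the capacity region of a broadcast channel [1], and it does so for the Gaussian channel [2]. A natural ceiling on the gain is the rate that the receivers could attain by pooling their observations [3]. This paper asks how close feedback comes to that ceiling.

Wigger and Gastpar [4] found that for two receivers with anti-correlated noises, feedback doubles the pre-log. Gastpar, Lapidoth, Steinberg, and Wigger [5] then determined the high-SNR sum capacity of the two-user scalar channel for every correlation. Unless the correlation is $\pm1$, it is the cooperative capacity. Ardestanizadeh, Minero, and Franceschetti [6] reached the cooperative capacity with $K$ scalar receivers whose noises are independent and of equal variance. For multi-antenna channels, Belhadj Amor, Steinberg, and Wigger [7] found the best rates of linear feedback schemes for two users, when either the transmitter or the receivers have one antenna.

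Without feedback, and with independent noises, dirty-paper coding approaches the cooperative capacity when the channel matrix has full row rank [8], [9]. With more receive antennas than transmit antennas, a gap generally remains. To our knowledge, it was not known whether feedback closes this gap, even for three scalar receivers with a general noise covariance.

We show that it does, for any number of users and antennas. The result also goes beyond the sum rate: the cut-set bound is asymptotically tight in almost every direction of the capacity region. Our statements concern high SNR, and we do not determine the capacity region at a fixed power.

The scheme borrows the noise recursion of Schalkwijk and Kailath [10], the shifted message point of Merhav and Weissman [11], and zero-forcing dirty-paper coding [8], [12]. Making one transmission serve several receivers is a familiar use of feedback [1], [13], and modular precoding for broadcast appears in [14]. The new step is to run the recursion for a cooperative receiver that does not exist. Each real receiver computes one summand of that receiver's estimate. The summands save one digit per round of a later, short transmission phase, and these savings add up to the cooperation gain.

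## II. THE MODEL

A transmitter with $m$ antennas sends independent uniform messages to $K\ge2$ receivers. At time $t$, Receiver $k$ observes
$$Y_{k,t}=H_kX_t+Z_{k,t},\qquad k\in[K]=\{1,\dots,K\}. \tag{1}$$
Here $X_t\in\mathbb R^m$, and $H_k$ is a known nonzero real matrix with one row per receive antenna. The stacked noise vectors $Z_t=(Z_{1,t},\dots,Z_{K,t})$ are iid $\mathcal N(0,\Sigma)$. We assume that $\Sigma$ is nonsingular, except in Section IV.

The input $X_t$ may depend on the messages and on all past outputs. The expected value of $\|X_t\|^2$, averaged over the block, is at most $P$. Each receiver decodes its own message from its own outputs. The capacity region is the closure of the set of rate tuples $R=(R_1,\dots,R_K)$ attainable with vanishing error probability. Its largest sum rate is $C_{\rm sum}(P)$. Logarithms are natural.

For $A\subseteq[K]$, let $H_A$, $Y_A$, and $Z_A$ stack the corresponding quantities over $A$, and let $\Sigma_A$ be the covariance of $Z_A$. Write $r(A)=\operatorname{rank}H_A$, and for a vector such as $R$ write $R(A)=\sum_{k\in A}R_k$. For nonempty $A$, the cooperative capacity is
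$$C_A(P)=\max_{S\succeq0,\ \operatorname{tr}S\le P}\ \tfrac12\log\det\big(I+\Sigma_A^{-1}H_ASH_A^{\mathsf T}\big).$$
Water-filling gives
$$C_A(P)=\frac{r(A)}2\log\frac P{r(A)}+\frac12\log\operatorname{pdet}\big(H_A^{\mathsf T}\Sigma_A^{-1}H_A\big)+O(1/P), \tag{2}$$
where pdet is the product of the nonzero eigenvalues.

*Lemma 1 (cut-set bound):* Every achievable tuple satisfies $R(A)\le C_A(P)$ for all nonempty $A$.

This is standard. Since $Z_{A,t}$ is independent of $X_t$, the messages, and the past, the information that $Y_A^n$ carries about the messages is at most $\sum_t[h(Y_{A,t})-h(Z_{A,t})]\le nC_A(P)$.

## III. THE MAIN RESULT

For $\alpha\in(0,\infty)^K$, let $C(P,\alpha)$ be the largest $\tau$ such that $\tau\alpha$ lies in the capacity region. These numbers describe the region one direction at a time.

*Definition 1:* The direction $\alpha$ is *regular* if a unique nonempty set $A$ maximizes $\alpha(A)/r(A)$.

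The directions that are not regular lie in finitely many hyperplanes. If $m=1$, every direction is regular. Throughout, let
$$\delta(P)=\frac{\log\log P}{\log P}.$$
Constants in $O(\cdot)$ may depend on the channel and on $\alpha$, but not on $P$.

*Theorem 1:* For all channel matrices, every nonsingular $\Sigma$, and every regular $\alpha$,
$$C(P,\alpha)=\min_{A\neq\emptyset}\frac{C_A(P)}{\alpha(A)}-O(\delta(P)). \tag{3}$$

For the sum capacity we need one more notion.

*Definition 2:* A nonempty set $U\subseteq[K]$ is *connected* if $r(A)+r(U\setminus A)>r(U)$ for every nonempty proper subset $A$ of $U$.

Thus a connected set cannot be split into two groups whose row spaces intersect only in zero. The set $[K]$ is connected if $m=1$. It is also connected for generic matrices whenever the total number of receive antennas exceeds $m$.

*Theorem 2:* Suppose that the noises at different receivers are independent, or that $[K]$ is connected. Then
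$$C_{\rm sum}(P)=C_{[K]}(P)-O(\delta(P)). \tag{4}$$

For $m=1$ and two single-antenna receivers, this recovers the nonsingular case of [5, Theorem 1]. Both converses are Lemma 1. The achievability proofs are in Section V and the Appendix.

As an example, take $K$ single-antenna receivers with independent unit noises and unit-norm channel vectors $h_k$ satisfying $\sum_kh_kh_k^{\mathsf T}=(K/m)I$. Without feedback, the sum capacity is the maximum of $\frac12\log\det(I+\sum_kp_kh_kh_k^{\mathsf T})$ over $p_k\geq0$ with $\sum_kp_k\le P$ [15]. This equals $\frac m2\log(1+P/m)$. With feedback, (2) and (4) give
$$C_{\rm sum}(P)=\frac m2\log\Big(\frac Km\cdot\frac Pm\Big)+o(1).$$
Feedback therefore multiplies the power by $K/m$, the number of users per transmit antenna.

Neither theorem holds without its hypothesis. Consider $Y_1=X_1+Z_1$ and $Y_2=2X_2+Z_2$ with unit noise variances. Any code satisfies $R_1\le\frac12\log(1+P_1)$ and $R_2\le\frac12\log(1+4P_2)$ for some $P_1+P_2\le P$.

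- With independent noises and the non-regular direction $\alpha=(1,1)$, we get $C(P,\alpha)=\frac12\log(1+4P/5)$. The minimum in (3) is $\frac12\log P+o(1)$.
- With noise correlation $\rho\ne0$, the sum capacity is at most $\log P+o(1)$. The cooperative capacity is larger by $-\frac12\log(1-\rho^2)+o(1)$.

## IV. SOME EXTENSIONS

### A. When Does Feedback Increase the Pre-log?

Now allow $\Sigma$ to be singular, as in [4], and define the pre-log
$$\kappa=\varlimsup_{P\to\infty}\frac{C_{\rm sum}(P)}{\frac12\log P}.$$
Say that a set $U$ *cancels the noise* if some vector $c$ satisfies $\Sigma_Uc=0$ and $H_U^{\mathsf T}c\neq0$. In that case $c^{\mathsf T}Y_U$ carries signal and no noise.

*Theorem 3:* If no connected set cancels the noise, then $\kappa=r([K])$. Otherwise,
$$\kappa\ge r([K])+\frac1{K-1}.$$

The proof is in Appendix C. The theorem decides for every Gaussian broadcast channel whether the pre-log exceeds the rank. In the second case it does not determine $\kappa$ in general.

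### B. Maximally Anti-Correlated Noises

The increment in Theorem 3 cannot be improved.

*Corollary 1:* Let $Y_k=X+Z_k$ for $k\in[K]$, with unit noise variances and all pairwise correlations equal to $-1/(K-1)$. Then $\kappa=K/(K-1)$.

*Proof:* The noises sum to zero, so Theorem 3 gives the lower bound. Any $K-1$ of the noises have a nonsingular covariance, so the sum rate of any $K-1$ receivers has pre-log at most one. Adding these $K$ bounds gives $(K-1)\kappa\le K$. ∎

For $K=2$ this is the main result of [4]. For $K\ge3$ it shows that the pre-log can exceed one although no two noises are perfectly correlated or anti-correlated. The pairwise condition stated in [4, Section IV-B] must therefore be replaced by a condition on sets.

## V. ENCODING SCHEME AND ANALYSIS

Theorems 1 and 2 follow from the next proposition.

*Proposition 1:* Let $T\subseteq[K]$ be partitioned into connected sets $T_1,\dots,T_p$ such that $r(T)=\sum_lr(T_l)$ and $Z_{T_1},\dots,Z_{T_p}$ are independent. Let $\mathcal I$ be a set of receive antennas whose rows are linearly independent, and suppose that exactly $r(T)$ of them belong to receivers in $T$. Let $b_k$ count the antennas of Receiver $k$ in $\mathcal I$. Then, for large $P$, there is an achievable tuple with
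$$R(T)\ge C_T(P)-O(\delta(P)), \tag{5}$$
$$R_k=\frac{b_k}2\log P+O(\log\log P),\qquad k\in[K]. \tag{6}$$

We use the following notation. Let $r=r(T)$, and let $B$ be the set of antennas in $\mathcal I$ that belong to $T$. Their rows form an $r\times m$ matrix $F$ with the same row space as $H_T$. Put
$$F^+=F^{\mathsf T}(FF^{\mathsf T})^{-1},\qquad J=K-1,\qquad M=\lfloor\sqrt P\rfloor.$$
A *digit* is an element of $\{0,\dots,M-1\}$. We always let the block length grow first, with $P$ fixed and large.

### A. Converting Shares into Rate

One channel use carries about $r$ digits to the receivers in $T$. We first show that if a connected set holds additive shares of the sum of its messages, then $J$ channel uses can deliver $rJ+1$ digits instead of $rJ$.

The key is that a connected set can be sent any vector whose entries sum to zero.

*Lemma 2:* Let $U$ be connected. There are vectors $\mu^{(1)},\dots,\mu^{(J)}\in\ker H_U^{\mathsf T}$, with blocks $\mu_k^{(j)}$ for $k\in U$, such that the linear map with components
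$$L_k(x_1,\dots,x_J)=\sum_{j=1}^J\big(\mu_k^{(j)}\big)^{\mathsf T}H_kx_j,\qquad k\in U,$$
maps $(\mathbb R^m)^J$ onto $\{v\in\mathbb R^U:\sum_kv_k=0\}$.

The proof is in Appendix A. The next lemma does not require $\Sigma$ to be nonsingular.

*Lemma 3:* Let $U\subseteq T$ be connected. For $k\in U$, let $\theta_k\in M^{-\ell}\{0,\dots,M^\ell-1\}$ be a message point for Receiver $k$. Suppose that Receiver $k$ and the transmitter both know a real number $s_k$, and that
$$\sum_{k\in U}s_k\equiv\sum_{k\in U}\theta_k+\epsilon\pmod 1, \tag{7}$$
where $\Pr[M^\ell|\epsilon|>\ell]\to0$ as $\ell\to\infty$. Then
$$\ell\big(J+O(1/\log P)\big)+o(\ell)$$
further channel uses suffice to deliver each $\theta_k$ to Receiver $k$, together with $\ell(rJ-|U|+1)$ new message digits for receivers in $T$. The error probability vanishes as $\ell\to\infty$.

*Proof:* There are three steps.

*Reduction to zero-sum vectors.* Define
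$$V_k=\big(M^\ell\theta_k-\lfloor M^\ell s_k\rfloor\big)\bmod M^\ell .$$
Receiver $k$ can compute $\theta_k$ from $V_k$ and $s_k$. By (7),
$$\sum_{k\in U}V_k\equiv e\pmod{M^\ell},\qquad e=\sum_{k\in U}\big(M^\ell s_k-\lfloor M^\ell s_k\rfloor\big)-M^\ell\epsilon .$$
In particular, $e$ is an integer, and $|e|\le K+\ell$ with probability tending to one. The transmitter can compute $e$ modulo $M^\ell$.

Fix $k_0\in U$. For $k\ne k_0$, expand $V_k=\sum_{i=0}^{\ell-1}v_{k,i}M^i$ in digits, and put $v_{k_0,i}=-\sum_{k\ne k_0}v_{k,i}$. Then
$$V_{k_0}\equiv e+\sum_iv_{k_0,i}M^i\pmod{M^\ell}.$$
It therefore suffices to send $e$ to Receiver $k_0$ and, for each $i$, to send each entry of the zero-sum vector $(v_{k,i})_{k\in U}$ to its receiver.

*Uncoded transmission.* We spend one round of $J$ channel uses on each $i$. In Lemma 2, substitute $x_j=F^+w_j$ with $w_j\in\mathbb R^r$. The map remains onto, because for $k\in U$ the product $H_kx$ depends only on the projection of $x$ onto the row space of $F$.

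The $|U|-1$ functionals $L_k$, $k\ne k_0$, are thus linearly independent on the space $\mathbb R^{rJ}$ of tuples $w=(w_1,\dots,w_J)$. Complete them to a basis of the dual space with $rJ-|U|+1$ of the coordinates of $w$. Choose $w$ so that $L_k=v_{k,i}$ for $k\ne k_0$, and so that each selected coordinate equals a new message digit. Then $L_{k_0}=v_{k_0,i}$ holds automatically.

The tuple $w$ is a fixed linear function of digits, so $\|w\|=O(M)$. Send $\gamma F^+w_j$ in the $j$th channel use, where the constant $\gamma>0$ is independent of $P$ and small enough to meet the power constraint.

Receiver $k\in U$ forms $\gamma^{-1}\sum_j(\mu^{(j)}_k)^{\mathsf T}Y_{k,j}$, which equals $v_{k,i}$ plus noise. Since $FF^+=I$, each coordinate of $w$ is seen at one antenna of $B$, again with additive noise after division by $\gamma$. The new digit in that coordinate is taken from the message of that antenna's owner. All receivers round their observations to integers.

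*Correction.* Each rounding error is a rounded Gaussian variable whose law depends neither on $P$ nor on the data. These errors have finite entropy, are iid from round to round, and are known to the transmitter through feedback. By the source coding theorem, they and $e$ can be described with $O(\ell)$ nats, with vanishing failure probability.

Send each receiver its part of this description by time division, using point-to-point codes of rate $\frac14\log P$ and vanishing maximal error probability. This is possible for large $P$ because $H_k\ne0$. It takes $O(\ell/\log P)+o(\ell)$ channel uses. ∎

Counting the digits of the message points, each round delivers
$$|U|+(rJ-|U|+1)=rJ+1 \tag{8}$$
digits.

### B. Creating the Shares

The shares are created by a weak signal that lies underneath an ordinary broadcast code. Put $q=\log P$.

*Cooperative coordinates.* Write $H_T=EF$ with $E=H_TF^+$, and let $G=E^{\mathsf T}\Sigma_T^{-1}E$. This $r\times r$ matrix is positive definite, and
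$$\operatorname{pdet}\big(H_T^{\mathsf T}\Sigma_T^{-1}H_T\big)=\det G\cdot\det(FF^{\mathsf T}). \tag{9}$$

Since the ranks of the $T_l$ add up to $r$, the set $B$ contains a basis of the row space of each $H_{T_l}$. Hence $E$ is block diagonal with respect to the partition. So is $\Sigma_T$, by assumption, and therefore so is $G$.

Choose orthonormal eigenvectors $u_1,\dots,u_r$ of $G$, each supported in a single block, with eigenvalues $g_1,\dots,g_r$. Define
$$c_i=\frac{\Sigma_T^{-1}Eu_i}{g_i},\qquad N_{i,t}=c_i^{\mathsf T}Z_{T,t},\qquad a_i=\sqrt{qg_i}.$$
For large $P$, every $a_i$ exceeds one. Each $c_i$ is supported on the antennas of one part of the partition, which we call $U_i$. Moreover,
$$c_i^{\mathsf T}Eu_j=\mathbf 1\{i=j\},\qquad \mathsf E[N_{i,t}N_{j,t}]=\mathbf 1\{i=j\}/g_i. \tag{10}$$

*The input.* At times $t=0,1,\dots,n$, with $n$ even, the transmitter sends
$$X_t=\widetilde X_t+F^+\sum_{i=1}^ru_ix_{i,t}. \tag{11}$$
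The *upper layer* $\widetilde X_t$ depends only on messages, and $\widetilde X_0=0$. The *lower layer* is given by
$$x_{i,t}=-a_iN_{i,t-1},\qquad t\ge1. \tag{12}$$
The transmitter knows $N_{i,t-1}$ through feedback. The initial values $x_{i,0}$ are specified below. By (10), for each $t\ge1$ the vector $\sum_iu_ix_{i,t}$ has law $\mathcal N(0,qI)$.

*The upper layer.* The antennas in $\mathcal I$ treat the lower layer as noise. For $t\ge1$, the resulting total noise at antenna $j$ is Gaussian and independent of the messages. Let $\nu_j$ be its variance, and let $\sigma_j^2$ be the variance of the channel noise at that antenna. Then $\nu_j=q+\sigma_j^2$ for $j\in B$, and $\nu_j=O(q)$ for the other antennas.

The total noise at time $t$ is a function of $(Z_{t-1},Z_t)$. It is therefore iid along the even times, and also along the odd times. On each of these two subsequences we use a separate zero-forcing dirty-paper code, without feedback.

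We recall what such a code achieves [8], [12]. Order a set of linearly independent rows, and let $\lambda_j$ be the distance of row $j$ from the span of the earlier rows. With powers $P_j$ along the Gram–Schmidt directions, the rates $\frac12\log(1+\lambda_j^2P_j/\nu_j)$ are achievable simultaneously.

Order $\mathcal I$ with $B$ first. Take $P_j=(1-2/q)P/r$ for $j\in B$, and $P_j=P/(mq)$ for the remaining antennas. The lower layer is independent of the upper layer for $t\ge1$ and has power $O(q)$, so (11) meets the power constraint for large $P$.

Every antenna in $\mathcal I$ then receives rate $\frac12\log P-O(\log\log P)$. Since $\prod_{j\in B}\lambda_j^2=\det(FF^{\mathsf T})$, the total rate $\widetilde R$ of the antennas in $B$ satisfies
$$\widetilde R\ge\frac r2\log\frac P{rq}+\frac12\log\det(FF^{\mathsf T})-O(1/q). \tag{13}$$

*The lower layer.* For each $i$, put
$$\ell_i=\Big\lfloor\frac{n\log a_i}{\log M}\Big\rfloor,$$
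and give every receiver $k\in U_i$ a new message point $\theta_{i,k}$ with $\ell_i$ digits. The number
$$\tau_i=\sum_{t=1}^na_i^{-t}c_i^{\mathsf T}H_T\widetilde X_t$$
depends only on messages, so the transmitter knows it at time $0$. It sets
$$x_{i,0}=\Big(\sum_{k\in U_i}\theta_{i,k}-\tau_i\Big)\bmod1. \tag{14}$$

Let $c_{i,k}$ be the block of $c_i$ that belongs to Receiver $k$. From its own outputs, Receiver $k\in U_i$ computes the share
$$s_{i,k}=\sum_{t=0}^na_i^{-t}c_{i,k}^{\mathsf T}Y_{k,t}.$$
By (10) and (11),
$$c_i^{\mathsf T}Y_{T,t}=c_i^{\mathsf T}H_T\widetilde X_t+x_{i,t}+N_{i,t}.$$
By (12), $a_i^{-t}x_{i,t}=-a_i^{-(t-1)}N_{i,t-1}$ for $t\geq1$, so the sum of the shares telescopes:
$$\sum_{k\in U_i}s_{i,k}=\tau_i+x_{i,0}+a_i^{-n}N_{i,n}\equiv\sum_{k\in U_i}\theta_{i,k}+a_i^{-n}N_{i,n}\pmod1. \tag{15}$$

Because $M^{\ell_i}\le a_i^n$, this is (7) with $M^{\ell_i}|\epsilon|\le|N_{i,n}|$. After time $n$, we apply Lemma 3 once for each $i=1,\dots,r$. All error probabilities vanish as $n\to\infty$.

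### C. Analysis

Define
$$\Delta=\sum_{i=1}^r\log a_i=\frac r2\log q+\frac12\log\det G,\qquad \beta=\frac\Delta{\log M}=O(\delta(P)).$$
Then $\sum_i\ell_i/n\to\beta$. By (2), (9), and (13),
$$\widetilde R+\Delta\ge C_T(P)-O(1/q). \tag{16}$$
Thus $\Delta$ restores the rate that the lower layer takes from the upper layer, and it also supplies the cooperation gain.

By Lemma 3, the total number of channel uses, divided by $n$, is asymptotically
$$1+J\beta+O(\beta/\log P). \tag{17}$$
By (8), the number of message nats delivered to $T$, divided by $n$, is asymptotically
$$\widetilde R+\beta(rJ+1)\log M=\widetilde R+\Delta+J\beta\,r\log M.$$
We have $r\log M=C_T(P)+O(1)$ by (2). Together with (16), this shows that the last expression is at least
$$(1+J\beta)\,C_T(P)-O(\delta(P)).$$
Dividing by (17) and using $C_T(P)=O(\log P)$ proves (5).

For (6), the upper layer gives Receiver $k$ a rate of $\frac{b_k}2\log P+O(\log\log P)$ during the first $n$ channel uses. The applications of Lemma 3 add $O(n\beta\log M)=O(n\log\log P)$ nats. Division by (17) changes the rate by $O(\beta\log P)=O(\log\log P)$. This proves Proposition 1. ∎

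## APPENDIX

### A. Proof of Lemma 2

Let $\mathcal N=\ker H_U^{\mathsf T}$. For $\mu\in\mathcal N$ and $x\in\mathbb R^m$, the vector
$$z(\mu,x)=\big(\mu_k^{\mathsf T}H_kx\big)_{k\in U}$$
has entries that sum to zero. We show that these vectors span the whole zero-sum space.

Suppose that $y\in\mathbb R^U$ is orthogonal to all of them. Then $\sum_ky_kH_k^{\mathsf T}\mu_k=0$ for every $\mu\in\mathcal N$. In other words, the diagonal operator $D$ that multiplies block $k$ by $y_k$ maps $\mathcal N$ into itself. So does every polynomial in $D$.

If $y$ is not constant, let $A$ be one of its level sets. The projection onto the blocks in $A$ is a polynomial in $D$, so it preserves $\mathcal N$. Take any vector $w$ in the row spaces of both $H_A$ and $H_{U\setminus A}$, and write
$$w=H_A^{\mathsf T}\mu_A=-H_{U\setminus A}^{\mathsf T}\mu_{U\setminus A}.$$
Then $(\mu_A,\mu_{U\setminus A})\in\mathcal N$. Hence $(\mu_A,0)\in\mathcal N$, which gives $w=0$. It follows that $r(A)+r(U\setminus A)=r(U)$, contradicting the connectedness of $U$.

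So $y$ is constant, and the vectors $z(\mu,x)$ span the zero-sum space. That space has dimension $|U|-1\le J$. Choose a basis of such vectors, take the corresponding $\mu$'s, and pad the list with zeros to length $J$. ∎

### B. Proofs of Theorems 1 and 2

Repeatedly splitting sets that are not connected yields a partition of $[K]$ into connected sets whose ranks add up to $r([K])$. Under either hypothesis of Theorem 2, the noises of different parts are independent. Proposition 1, with $T=[K]$ and any maximal independent set of rows, therefore proves Theorem 2.

For Theorem 1, let $T$ be the unique maximizer of $\alpha(A)/r(A)$. The set $T$ is connected. Otherwise it would split into two parts whose ranks add, and $\alpha(T)/r(T)$ would be a weighted average of two strictly smaller ratios.

Consider the polymatroid
$$\mathcal D=\{d\in[0,\infty)^K: d(A)\le r(A)\text{ for all }A\},$$
the hyperplane $\mathcal H=\{d:d(T)=r(T)\}$, and the face $\mathcal F=\mathcal D\cap\mathcal H$. The point $d^*=\alpha\,r(T)/\alpha(T)$ lies in $\mathcal H$, has positive entries, and satisfies every other constraint strictly. So $d^*$ is an interior point of $\mathcal F$ relative to $\mathcal H$.

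By Edmonds' theorem [16], every vertex $b$ of $\mathcal D$ arises from a list of distinct receivers $k_1,\dots,k_s$ through
$$b_{k_j}=r(\{k_1,\dots,k_j\})-r(\{k_1,\dots,k_{j-1}\}),$$
with all other entries zero. Choosing rows greedily in this order gives a linearly independent set with $b_k$ antennas at Receiver $k$. If $b\in\mathcal F$, exactly $r(T)$ of these antennas belong to $T$. Thus Proposition 1, with the single part $T$, gives an achievable tuple $R^b$ for each vertex $b$ of $\mathcal F$.

There are finitely many vertices, so one constant $c$ gives
$$R^b(T)\ge\Gamma:=C_T(P)-c\,\delta(P)$$
for all of them. Scale down the rates within $T$ so that equality holds. By Lemma 1, this changes each rate by $O(\delta(P))$. The points $r(T)R^b/\Gamma$ now lie in $\mathcal H$, and by (2) and (6) they converge to the vertices $b$.

For large $P$, the point $d^*$ lies in their convex hull. If not, there would be separating unit vectors parallel to $\mathcal H$ along a sequence $P\to\infty$. A limit of these vectors would support $\mathcal F$ at $d^*$, which is impossible at an interior point.

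Time sharing therefore achieves $\Gamma d^*/r(T)=\Gamma\alpha/\alpha(T)$. With Lemma 1,
$$\frac{C_T(P)-c\,\delta(P)}{\alpha(T)}\le C(P,\alpha)\le\min_{A\ne\emptyset}\frac{C_A(P)}{\alpha(A)}\le\frac{C_T(P)}{\alpha(T)}.$$
This proves (3). ∎

### C. Proof of Theorem 3

Put $r=r([K])$. Zero-forcing to $r$ antennas with independent rows shows that $\kappa\ge r$.

Suppose that no connected set cancels the noise. Partition $[K]$ into connected sets whose ranks add up to $r$. For each part $U$ we have $\ker\Sigma_U\subseteq\ker H_U^{\mathsf T}$, so the range of $H_U$ lies in the range of $\Sigma_U$. Restricted to the latter, the outputs of $U$ form a channel of rank $r(U)$ with nonsingular noise. Lemma 1 gives $R(U)\le\frac{r(U)}2\log P+O(1)$, and summing over the parts gives $\kappa\le r$.

Now suppose that a connected set $U$ cancels the noise with the vector $c$. Choose $x_0$ with $c^{\mathsf T}H_Ux_0=1$, and give each receiver in $U$ a message point $\theta_k$ with $\ell$ digits. In a single channel use, send
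$$X=x_0\Big(\sum_{k\in U}\theta_k\bmod1\Big).$$
Since $c^{\mathsf T}Z_U=0$ almost surely, the shares $s_k=c_k^{\mathsf T}Y_k$ satisfy (7) with $\epsilon=0$, however large $\ell$ is.

Apply Lemma 3 with $T=[K]$ and any $r$ antennas with independent rows, and let $\ell\to\infty$. By (8),
$$C_{\rm sum}(P)\ge\frac{(rJ+1)\log M}{J+O(1/\log P)}.$$
Hence $\kappa\ge r+1/J=r+1/(K-1)$. ∎
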